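\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\MC}{\mathcal{MC}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ti}{\tilde}
\newcommand{\qu}{/\kern-.7ex/}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tor}{\mathrm{toral}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Aut}{Aut}
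\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The image of the quantum Kirwan map]{The image of the quantum Kirwan map in quantum K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a complex reductive group $G$ act on a smooth projective or convex quasiprojective polarized variety $X$, with finite stabilizers on the semistable locus. We determine the image of the linearized quantum Kirwan map
\[ D_\alpha\kappa_X^G: QK_G(X)_\Q \to QK(X \qu G)_\Q \]
of Gonz\'alez and Woodward. For connected $G$ it consists, in the twisted sector of an element $g$, of the classes induced from the identity component of the centralizer of $g$. The map is surjective if and only if any two commuting elements that fix a semistable point lie in a common torus. This always holds if $G$ is connected with simply connected commutator subgroup, and it fails for an action of $PGL_2$ on a quadric threefold. We also prove a version with integer coefficients, and show that every smooth proper Deligne-Mumford stack with projective coarse moduli space has a presentation for which the map is surjective.
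\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our goal is to decide how much of the quantum K-theory of an orbifold quotient comes from equivariant quantum K-theory. Let $G$ be a complex reductive group, not necessarily connected, and $X$ a smooth $G$-variety with an ample $G$-line bundle $\LL$. We suppose that $X$ is projective or, more generally, {\em convex}. By this we mean that $X$ has an equivariant projective morphism to a representation $W$ on which a central one-parameter subgroup $\xi$ of $G$ has positive weights. The usual presentations of toric stacks and Grassmannians are of this kind. We assume that the geometric invariant theory (git) quotient stack $X \qu G = X^{\sst}/G$ is {\em locally free}, that is, the stabilizers $G_x$ of semistable points are finite. Restriction defines the Kirwan map
\[ K_G(X) \to K(X \qu G). \]
Its analog in rational cohomology is surjective by Kirwan \cite{kirwan}. In algebraic K-theory, which we use throughout, it is surjective because equivariant coherent sheaves extend from invariant open subsets.

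Quantum K-theory goes back to Givental \cite{givental} and Y.P. Lee \cite{lee}. For an orbifold it is built on the K-theory of the inertia stack
\[ I = I_{X \qu G} = \bigsqcup_{[g]} X^{g,\sst}/Z_g , \]
where $Z_g$ is the centralizer of $g$ and $X^{g,\sst} = X^g \cap X^{\sst}$. The classical Kirwan map reaches only the sector $g = 1$. One can reach the other sectors by enlarging the source, as in Goldin-Harada-Holm-Kimura \cite{ghhk}. The question here is whether quantum corrections reach them from $K_G(X)$ alone.

The {\em energy} of a class $d \in H_2^G(X,\Q)$ is its pairing with $c_1^G(\LL)$. A {\em Novikov series} is a sum $\sum_d a_d q^d$ with finitely many terms below any given energy, and its valuation $\val$ is the least energy that occurs. Let $QK_G(X)$ and $QK(X \qu G)$ be the groups of Novikov series with coefficients in $K_G(X)$ and $K(I)$. A subscript $\Q$ means that the coefficient group is tensored with $\Q$. One may equally use the rigidified inertia stack, see Remark \ref{rigid}. Gonz\'alez-Woodward \cite{gw}, extending Woodward \cite{woodward}, define a {\em quantum Kirwan map}
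\[ \kappa_X^G = \MC^{-1} \circ \phi_X^G . \]
Here $\phi_X^G$ is a push-forward over moduli stacks of affine gauged maps, and $\MC$ is an invertible change of coordinates on $QK(X \qu G)_\Q$. The linearization $D_0\phi_X^G$ is defined over the integers. The main theorem of \cite{gw} gives surjectivity of $\kappa_X^G$ for free quotients, and a footnote to it suggests that surjectivity may persist for locally free ones. For toric stacks this is part of the presentation in \cite[Theorem 1.2]{gw}, which follows the cohomological case \cite{gwtoric}.

The answer depends on the topology of $G$. Let $\ti{G}$ be the universal cover of the identity component $G^\circ$. The group $G$ acts on $\ti G$ by conjugation. The stabilizer $Z_{\ti g}$ of a lift $\ti g \in \ti G$ of $g \in G^\circ$ satisfies $Z_g^\circ \subset Z_{\ti g} \subset Z_g$. Define the ideal of {\em toral classes}
\begin{equation} \label{toral}
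 K_{\tor} = \sum_{\ti g} \Ind_{Z_{\ti g}}^{Z_g} K_{Z_{\ti g}}(X^{g,\sst}) \subset K(I),
\end{equation}
and let $QK_{\tor} \subset QK(X \qu G)$ be the group of series with toral coefficients. If $G$ is connected, then $Z_{\ti g} = Z_g^\circ$ for every lift. Our main result computes the image.

\begin{theorem} \label{main}
Let $G$ be any complex reductive group, and $X$ a smooth polarized projective or convex $G$-variety with locally free git quotient.
\begin{enumerate}
\item[(a)] With integer coefficients, the image of $D_0 \phi_X^G$ is $QK_{\tor}$.
\item[(b)] For every $\alpha \in QK_G(X)_\Q$ of positive valuation, $\kappa_X^G(\alpha)$ is toral and
\[ D_\alpha \kappa_X^G \big( QK_G(X)_\Q \big) = QK_{\tor,\Q} . \]
\item[(c)] There is a constant $c$ such that the image of $\kappa_X^G$ contains $\kappa_X^G(\alpha) + \gamma$ for every such $\alpha$ and every $\gamma \in QK_{\tor,\Q}$ with $\val(\gamma) > 2c$.
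\end{enumerate}
\end{theorem}

The surjectivity question then becomes one about stabilizers.

\begin{theorem} \label{criteria}
In the setting of Theorem \ref{main} the following hold.
\begin{enumerate}
\item[(a)] $D_\alpha\kappa_X^G$ is surjective if and only if, for every $x \in X^{\sst}$, any two commuting elements of $G_x$ lie in a common torus of $G$.
\item[(b)] For connected $G$, the map $D_0\phi_X^G$ is surjective over $\Z$ if and only if, for every $g$, each connected component of $X^{g,\sst}$ has connected stabilizer in $Z_g$.
\item[(c)] For fixed $G$, surjectivity in either sense holds for all $X$ if and only if $G$ is connected and $[G,G]$ is simply connected.
\item[(d)] Every connected smooth proper Deligne-Mumford stack with projective coarse moduli space is a git quotient of a smooth projective variety for which surjectivity holds in both senses.
\end{enumerate}
\end{theorem}

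Thus freeness is unnecessary for tori and for products of general linear, special linear and symplectic groups. It cannot be dropped in general.

\begin{example} \label{quadric} {\rm (A quadric threefold)}
Let $G = PGL_2$ act on binary quartics. The ring of invariants is generated by a nondegenerate quadratic form $f_2$ and a cubic form $f_3$. Let
\[ X = \{ f_2 = 0 \} \subset \P(\Sym^4 \C^2). \]
The semistable locus $\{f_3 \neq 0\}$ is the orbit of the quartic whose roots are the vertices of a regular tetrahedron. Hence $X \qu G = BA_4$, and
\[ K(I) = R(A_4) \oplus R(\Z_3) \oplus R(\Z_3) \oplus R(\Z_2 \times \Z_2) \]
has rank $14$. Elements of order one or three have connected centralizer in $G$. For an involution $g$ the group $Z_g^\circ$ is a one-dimensional torus, which meets $\Z_2 \times \Z_2$ in $\langle g \rangle$. The toral classes in the last summand are therefore those induced from $\langle g \rangle$. So the image of $D_\alpha \kappa_X^G$ has rank $12$. On the rigidified inertia stack it has rank $7$ out of $8$. For the action of $SL_2$ on the same quadric the map is surjective.
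\end{example}

The proof of Theorem \ref{main} has two halves. In Section \ref{monodromy} we show that the monodromy of an affine gauged map at infinity has a canonical lift to $\ti G$. This forces the image to be toral. In Section \ref{seidel} we construct preimages of toral classes by counting sections of a Seidel space over an orbifold line, attached to a rational coweight with exponential $\ti g$.

The closest earlier work on the second half is that of Gonz\'alez \cite{gonzalez}. He shows, in cohomology and in K-theory, that the linearized quantum Kirwan map turns the shift operator of a central integral cocharacter into a Novikov monomial. His proof, adapted from Gonz\'alez-Iritani \cite{gi}, smooths a section of the Seidel space attached at a marking. We use a degeneration of the same kind, for coweights that need not be integral or central. The operators originate with Seidel \cite{seidel}. Orbifold versions appear in Tseng-Wang \cite{tw}, and non-abelian versions in Gonz\'alez-Mak-Pomerleano \cite{gmp} and Chan-Chan-Lam \cite{ccl}. Their role in reduction is the theme of Pomerleano-Teleman \cite{pt}. Our Hecke modifications are a case of the correspondence between parahoric and equivariant bundles of Balaji-Seshadri \cite{bs}. The relation between non-toral commuting pairs and torsion in $\pi_1(G)$ is due to Borel \cite{borel} and Steinberg \cite{steinberg}. We do not use the multiplicativity of $D_\alpha \kappa_X^G$, and we do not compute its kernel.

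\section{Affine gauged maps and the quantum Kirwan map}

In this section we fix notation and recall the construction of \cite{gw}. We write $K$ for the Grothendieck group of coherent sheaves. On the smooth quotient stacks that occur below it agrees with that of vector bundles and is homotopy invariant \cite{thomason}. Twisted curves have balanced nodes, and their smooth orbifold points are markings. We use two general results.

\begin{itemize}
\item {\rm (Twisted stable maps \cite[Theorem 1.4.1]{av})} Given a proper family of Deligne-Mumford stacks with projective coarse moduli space over a noetherian complex base, the twisted stable maps of fixed genus, number of markings and degree form a stack that is proper over the base.
\item {\rm (Virtual pull-back \cite[Section 2]{qu})} A morphism $p: \M \to \fD$ from a Deligne-Mumford stack to an algebraic stack, with a relative perfect obstruction theory, has a pull-back $p^!$ in K-theory. It is defined after any base change and commutes with proper Deligne-Mumford push-forward, flat pull-back and Gysin maps. It is the flat pull-back when the obstructions vanish. The virtual structure sheaf is $\cO^{\vir} = p^! \cO_{\fD}$.
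\end{itemize}

\subsection{Affine gauged maps}

\begin{definition} \label{affine} {\rm (Affine gauged maps \cite{woodward,gw})}
A stable affine gauged map with $n$ markings consists of the following.
\begin{itemize}
\item {\rm (Curve)} A twisted curve of genus zero with markings $z_0,\ldots,z_n$.
\item {\rm (Scaling)} A section $\delta$ of $\P(\omega \oplus \cO)$ on the coarse curve, infinite at $z_0$ and finite at the other markings. On each component $\delta$ is zero, infinite, or a one-form $dz$ with its pole at the special point nearest $z_0$. Components of the last kind are called {\em affine}. Along a path leaving $z_0$, infinite components come first, then at most one affine component, then zero components. Orbifold points occur only where $\delta = \infty$.
\item {\rm (Map)} A representable morphism to $X/G$, that is, a $G$-bundle $P$ with a section of $P(X) = P \times_G X$. It sends $\delta^{-1}(\infty)$ to $X \qu G$, and $P$ is trivial on the zero components.
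\item {\rm (Stability)} A component of energy zero has at least two special points if it is affine, and at least three otherwise.
\end{itemize}
\end{definition}

Let $\Mb_n = \Mb_n^G(\bA,X)$ be the moduli stack. Its obstruction theory relative to the stack of scaled twisted curves is given by the cohomology of the tangent complex of $X/G$. For projective $X$, the locus of bounded energy in $\Mb_n$ is a proper Deligne-Mumford stack \cite[Theorem 1.1]{gsw}. Connectedness of $G$ plays no role in this: the domains have no non-trivial finite \'etale covers, so the stack for $G^\circ$ is a $\pi_0(G)$-torsor over the stack for $G$. The convex case is included in Proposition \ref{proper}.

\begin{lemma} \label{energy}
A map from an irreducible twisted curve to $X/G$ whose image meets $X \qu G$ has non-negative energy. If the energy is zero, it factors through $BG_x$ for some $x \in X^{\sst}$.
\end{lemma}

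\begin{proof}
Some invariant section of a positive power of $\LL$ has non-zero pull-back. In degree zero the pull-back vanishes nowhere. The curve then maps to $X \qu G$, with degree zero in the projective coarse moduli space.
\end{proof}

So energies on $\Mb_n$ are non-negative, and by stability they are positive on $\Mb_0$.

\subsection{The quantum Kirwan map}

A marking $z_i$ of order $r$ in a family of twisted curves over $\M$ is a $\mu_r$-gerbe $p_i: \Sigma_i \to \M$. We identify its band with $\mu_r$ by the action on the tangent line. A representable map to $X \qu G$ near the marking gives a morphism $e_i: \Sigma_i \to I$. With $L_i$ the cotangent line on $\Sigma_i$, put
\[ \Theta_i = 1 + L_i + \dots + L_i^{r-1}, \qquad \ev_{i,*} F = e_{i,*}(\Theta_i \otimes p_i^* F), \qquad \ev_i^* \tau = p_{i,*}(\Theta_i \otimes e_i^* \tau) . \]
At markings with finite scaling, $\ev_i$ is the ordinary evaluation map to $X/G$. We write $\alpha^{\otimes n}$ for the product of the pull-backs of $\alpha$ at $n$ markings. A superscript $d$ denotes restriction to maps of class $d$. For $\val(\alpha) > 0$ define
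\begin{align*}
 \phi_X^G(\alpha) &= \sum_{n,d} \frac{q^d}{n!} \ev^d_{0,*} \big( \cO^{\vir}_{\Mb_n} \otimes \alpha^{\otimes n} \big), \\
 D_\alpha \phi_X^G(\sigma) &= \sum_{n,d} \frac{q^d}{n!} \ev^d_{0,*} \big( \cO^{\vir}_{\Mb_{1+n}} \otimes \ev_1^* \sigma \otimes \alpha^{\otimes n} \big).
\end{align*}
The {\em Maurer-Cartan map} of \cite{gw} is defined using genus zero twisted stable maps to $X \qu G$ with $n+2$ markings, the last of which is untwisted:
\[ \MC(\tau) = \iota_* \sum_{n \ge 1,\, d} \frac{q^d}{n!} \ev^d_{0,*}\big(\cO^{\vir} \otimes \ev_1^*\tau \otimes \dots \otimes \ev_n^* \tau\big) . \]
Here $\iota$ is the involution $g \mapsto g^{-1}$ of $I$. The term with $n = 1$ and energy zero is the identity. Therefore $\MC$ is a bijection on classes of positive valuation which preserves the valuation of differences. Each $D_\tau \MC$ differs from the identity by an operator that raises valuations by a fixed positive amount. The quantum Kirwan map and its linearization are
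\begin{equation} \label{kappa}
 \kappa_X^G = \MC^{-1} \circ \phi_X^G, \qquad D_\alpha \kappa_X^G = (D_{\kappa_X^G(\alpha)} \MC)^{-1} \circ D_\alpha \phi_X^G .
\end{equation}

\begin{remark} \label{rigid} {\rm (Rigidification)}
The evaluation maps in \cite[Section 3]{gw} take values in the rigidified inertia stack $\overline{I}$, while the toric computation there uses $K(I)$. Let $\varpi: I \to \overline{I}$ be the projection. Since $p_{i,*} \Theta_i = 1$, the rigidified maps are $\varpi_* \phi_X^G$ and $\varpi_* \MC \varpi^*$. Call the elements of $\varpi_* K_{\tor}$ toral. Each cover $X^{g,\sst}/Z_{\ti g} \to X^{g,\sst}/Z_g$ is pulled back from $\overline{I}$, because $g \in Z_g^\circ$. Hence $\varpi^* \varpi_*$ preserves $K_{\tor}$. Also $\varpi_* \varpi^*$ is the identity, and both $\varpi_*$ and $\varpi^*$ preserve the unit. With these observations the proofs in Section \ref{surj} give Theorems \ref{main} and \ref{criteria} for $K(\overline{I})$ as well.
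\end{remark}

\subsection{Gauged maps as stable sections} \label{sections}

A {\em modification} of a genus zero twisted curve $C$ is a representable morphism $\hat C \to C$ from a marked genus zero twisted curve which is an isomorphism away from finitely many points of $C$. The contracted components are {\em bubbles} and the others are {\em principal}. A {\em stable section} of $P(X) \to C$ is a lift of a modification to a twisted stable map $\hat C \to P(X)$.

Let $\fB$ be the stack of tuples $b = (C,z_0,z_1,\delta,P)$, consisting of a scaled curve as in Definition \ref{affine} with no zero components, and a $G$-bundle on it. No stability is imposed. The zero components of an affine gauged map can be contracted, and the scaling and the bundle descend. This identifies $\Mb_{1+n}$ with the stack of pairs consisting of $b \in \fB$ and a stable section of $P(X)$, with a marking $\hat z_1$ over $z_1$ and $n$ {\em free} untwisted markings, which is admissible in the following sense.

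\begin{definition} \label{admissible} {\rm (Admissible sections)}
A stable section is {\em admissible} if
\begin{enumerate}
\item[(i)] no bubble or free marking lies over $\delta^{-1}(\infty)$, and this locus maps representably to $X \qu G$; and
\item[(ii)] the stability condition of Definition \ref{affine} holds for each principal component over a component of $C$ that does not contain $z_1$.
\end{enumerate}
\end{definition}

The component containing $z_1$ is affine with at least two special points, so it needs no condition. Admissibility is open, and it involves only the part of the section over $C - \{z_1\}$.

Stable sections have a perfect obstruction theory relative to the stack of bundles and marked modifications, given by the cohomology of the vertical tangent bundle of $P(X)$. The stack of bundles is smooth over the stack of curves, so on $\Mb_{1+n}$ this theory gives the same virtual structure sheaf as the one above. We use it for all stacks of sections below.

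\section{Monodromy of gauged maps} \label{monodromy}

In this section we show that the quantum Kirwan map takes toral values. Write $\e(v) = \exp(2\pi i v)$. The {\em monodromy} of a $G$-bundle at a marking of order $r$, in a given frame, is the element of $G$ by which $e^{2\pi i/r}$ acts. Let $N$ be a bundle for a torus $A$ on a twisted curve, with degree $\deg N \in \operatorname{Lie}(A)$ and monodromies $a_i$. Riemann-Roch \cite[Theorem 7.2.1]{agv} shows that the degree of a line bundle is congruent modulo $\Z$ to the sum of its ages at the markings. Therefore
\begin{equation} \label{rr}
 \textstyle\prod_i a_i = \e(\deg N).
\end{equation}

\begin{lemma} \label{lift} {\rm (Canonical lift)}
Let $P$ be a $G$-bundle on a genus zero twisted curve $C$, with frames and monodromies $g_0,\ldots,g_n$ at the markings. Suppose that lifts $\ti g_1,\ldots,\ti g_n \in \ti G$ are given. Then $g_0$ has a distinguished lift $\ti g_0 \in \ti G$. It is compatible with isomorphisms and changes of frame, and it varies continuously in families.
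\end{lemma}

\begin{proof}
The finite \'etale cover $P/G^\circ \to C$ has trivial monodromy at $z_1,\ldots,z_n$. Work from the leaves of $C$ towards $z_0$. On each component the cover has trivial monodromy at all points but one, and so it is trivial. Thus the component of $P$ containing the frame at $z_0$ is a $G^\circ$-bundle, and we may move the other frames into it. It remains to give, for connected $G$, a construction that is also compatible with automorphisms of $G$.

Choose a central extension $1 \to S \to G' \to G \to 1$ by a torus such that $[G',G']$ is simply connected. For example, write $G = (G_{\mathrm{sc}} \times Z(G)^\circ)/F$ with $F$ finite, embed $F$ in a torus $S$, and take $G' = (G_{\mathrm{sc}} \times Z(G)^\circ \times S)/F$. Put $A = G'/[G',G']$. The universal cover of $G'$ is
\[ \ti G' = \{ (g',v) \in G' \times \operatorname{Lie}(A) \mid g' \text{ maps to } \e(v) \} . \]
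The kernel of $\ti G' \to \ti G$ consists of the elements $(\e(s), \bar s)$, where $s \in \operatorname{Lie}(S)$ and $\bar s$ is its image in $\operatorname{Lie}(A)$.

We claim that $P$ lifts to a $G'$-bundle $P'$. On each component $P$ is generically trivial, by the theorems of Tsen and Steinberg. It therefore reduces to a Borel subgroup $B$, since $G/B$ is projective. The extension splits over $B$, so $P$ lifts on each component. Two lifts at a node differ by an $S$-bundle on the residual gerbe, and such a bundle extends to either adjacent component. So the lifts can be adjusted and glued one component at a time along the tree.

Let $g_i'$ be the monodromies of $P'$. For $i \ge 1$ choose $(g_i',v_i) \in \ti G'$ over $\ti g_i$. Let $P'_A$ be the induced $A$-bundle, and set
\[ v_0 = \deg P'_A - v_1 - \dots - v_n . \]
By \eqref{rr}, $(g_0',v_0)$ lies in $\ti G'$. Define $\ti g_0$ to be its image.

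Any other choice replaces $P'$ by its twist by an $S$-bundle $N$, and multiplies $(g_i',v_i)$ for $i \geq 1$ by some $(\e(s_i),\bar s_i)$, where $\e(s_i)$ is the monodromy of $N$. By \eqref{rr} it then multiplies $(g_0',v_0)$ by $(\e(s_0),\bar s_0)$ with $s_0 = \deg N - \sum_{i \ge 1} s_i$. So $\ti g_0$ is unchanged. Two extensions $G'$ are dominated by their fiber product over $G$. Hence $\ti g_0$ is independent of $G'$, and in particular is compatible with automorphisms of $G$. A change of frame conjugates $g_i'$ and leaves $v_i$ alone. Finally, in a family a lift $P'$ on one fiber extends to an \'etale neighborhood, since $H^2(C,\cO_C) = 0$, and its degree is locally constant. This gives continuity.
\end{proof}

\begin{proposition} \label{upper}
The maps $\phi_X^G$, $\kappa_X^G$ and their linearizations take toral values. The map $\MC$ restricts to a bijection on toral classes $\tau$ of positive valuation, and for such $\tau$ the map $D_\tau \MC$ restricts to an automorphism of $QK_{\tor,\Q}$.
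\end{proposition}

\begin{proof}
Consider the \'etale morphism
\[ \pi: \ti I = \bigsqcup_{[\ti g]} X^{g,\sst}/Z_{\ti g} \to I . \]
Its fiber over $(x,g)$ is the set of lifts of $g$, and it is finite on each component. The toral classes are the push-forwards of classes supported on finitely many components of $\ti I$. They are preserved by $\iota$.

The only orbifold marking of an affine gauged map is $z_0$. By Lemma \ref{lift} with $n = 0$, the map $e_0: \Sigma_0 \to I$ factors through $\ti I$. So all coefficients of $\phi_X^G$ and $D_\alpha \phi_X^G$ are toral. For $D_0\phi_X^G$ this holds over $\Z$.

A Taylor coefficient of $\MC$ has the form $\iota_* e_{0,*}(F \otimes \bigotimes_{i=1}^n e_i^* \tau_i)$, computed on the fiber product $\Sigma$ of the gerbes $\Sigma_0,\ldots,\Sigma_n$. Suppose that $\tau_i = \pi_* \ti\tau_i$, with $\ti \tau_i$ supported on a finite union $\ti I_i$ of components. On the finite \'etale cover $\Sigma \times_{I^n} \prod_i \ti I_i$ the map $e_0$ has a lift $\ti e_0$ to $\ti I$, by Lemma \ref{lift}. Base change and the projection formula give
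\[ e_{0,*}\Big(F \otimes \bigotimes_i e_i^* \tau_i\Big) = \pi_* \ti e_{0,*}\Big(F \otimes \bigotimes_i \ti \tau_i\Big). \]
Thus $\MC$ and $D_\tau\MC$ preserve toral classes. So do their inverses, which are computed by successive approximation. The claims for $\kappa_X^G$ follow from \eqref{kappa}.
\end{proof}

\section{Fractional Seidel maps} \label{seidel}

In this section we construct classes in $QK_G(X)$ whose images have a prescribed toral leading term.

\subsection{Hecke modifications}

A {\em rational coweight} is an element $\lambda \in \g$ some multiple of which generates a one-parameter subgroup $\C^\times \to G$. Call it {\em small} if its eigenvalues on $\g$ lie in $[-1,1]$. Fix a small $\lambda$. Let $g = \e(\lambda)$, let $r$ be the order of $g$, and let $\ti g$ be the exponential of $2\pi i\lambda$ in $\ti G$. Let $G_\lambda$ be the centralizer of $\lambda$, and $U_\pm$ the unipotent subgroups of positive and negative weight. Put
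\[ Q = G_\lambda U_- , \qquad Q' = G_\lambda U_+ \cap Z_g . \]
The quotient $G/Q$ is projective.

We use Steinberg's theorem that centralizers of semisimple elements are connected in a connected reductive group with simply connected commutator subgroup \cite{steinberg}. Applied to the semisimple factor of $\ti G$, it gives
\begin{equation} \label{st}
 Z_{\ti g} \cap G^\circ = Z_g^\circ .
\end{equation}

\begin{lemma} \label{small}
Every lift to $\ti G$ of an element of finite order in $G^\circ$ arises from a small coweight. Moreover $Q' \subset Z_{\ti g}$, and $Z_{\ti g}/Q'$ is a flag variety of $Z_g^\circ$.
\end{lemma}

\begin{proof}
The semisimple conjugacy classes of $\ti G$ are the orbits of the affine Weyl group on a Cartan subalgebra. Each rational orbit has exactly one point in the closed fundamental alcove, and the rational points of that alcove are the dominant small coweights. This proves the first claim. It also shows that two small coweights with the same exponential in $\ti G$ are conjugate under $G^\circ$.

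Let $h \in Z_{\ti g}$. Then $\Ad_h \lambda = \Ad_k \lambda$ for some $k \in G^\circ$. This $k$ fixes $\ti g$, so $k \in Z_g^\circ$ by \eqref{st}. Hence $Z_{\ti g} = Z_g^\circ G_\lambda$. This group contains $Q' = G_\lambda (U_+ \cap Z_g)$, and the quotient is $Z_g^\circ$ modulo the parabolic subgroup defined by $\lambda$.
\end{proof}

Consider a family of twisted curves $C$ with a section $z_1$ through smooth untwisted points, and a trivialization of the cotangent line along $z_1$. Let $C_r$ be the $r$-th root stack along $z_1$. The trivialization determines a section of the resulting gerbe. Let $z$ be a local equation of $z_1$ compatible with the trivialization.

\begin{lemma} \label{hecke} {\rm (Hecke modification, cf.\ \cite{bs})}
The following data are equivalent:
\begin{enumerate}
\item[(i)] a $G$-bundle $P$ on $C$ with a reduction of $z_1^* P$ to $Q$;
\item[(ii)] a $G$-bundle $P'$ on $C_r$ with monodromy at $z_1$ conjugate to $g^{-1}$, with a reduction to $Q'$ of the $Z_g$-bundle of frames in which the monodromy equals $g^{-1}$.
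\end{enumerate}
The equivalence is the identity away from $z_1$ and commutes with base change. In corresponding local trivializations, sections of $P(X)$ and $P'(X)$ are related by $u = z^\lambda u'$.
\end{lemma}

\begin{proof}
Let $y^r = z$. Either datum is a bundle away from $z_1$ together with, \'etale locally along $z_1$, a trivialization defined up to a certain group of meromorphic gauge transformations $k$. In (i) the condition is that $k$ is regular and its value at $z=0$ lies in $Q$. In (ii), a frame with monodromy $g^{-1}$ extends locally to a $\mu_r$-equivariant trivialization, in which sections satisfy $u'(e^{2\pi i/r} y) = g^{-1} u'(y)$. Then $z^\lambda u'$ is a function of $z$. So the condition is that $k' = z^{-\lambda} k z^{\lambda}$ is regular in $y$ and its value at $y = 0$ lies in $G_\lambda U_+$. That value automatically commutes with $g$.

We check that the two conditions agree. Under either one, $k$ lies in the open cell $U_- G_\lambda U_+$ near $z_1$, so that
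\[ k = \exp\Big(\sum_{w<0} x_w\Big) \, l \, \exp\Big(\sum_{w>0} x_w\Big), \]
where $l$ takes values in $G_\lambda$ and $x_w$ in the eigenspace of weight $w$. Passing to $k'$ replaces $x_w$ by $z^{-w} x_w$. Both conditions require $l$ to be regular. The first requires $x_w$ to be regular for $w < 0$ and divisible by $z$ for $w > 0$. The second requires $z^{-w} x_w$ to be divisible by $y$ for $w < 0$ and regular for $w > 0$. These are equivalent, because $x_w$ is a function of $z$ and $0 < |w| \le 1$.
\end{proof}

Let $\P_r$ be the $r$-th root stack of $\P^1$ at $0$. Applying the lemma to the trivial bundle gives a bundle $P_\lambda \to \P_r$ with an action of $Q$. The {\em Seidel space} is $P_\lambda(X)$. Its fiber over $\infty$ is $X$ with the given action of $Q$.

\subsection{A degeneration}

Let $\fB_Q$ be the stack of $b \in \fB$ together with a reduction of $z_1^*P$ to $Q$, and let $\cC \to \fB_Q$ be the universal curve. Blow up $\cC \times \bA^1$ along $z_1 \times \{0\}$, and let $z_1'$ be the proper transform of $z_1 \times \bA^1$. With $t$ the coordinate on $\bA^1$, the form $\delta/t$ trivializes the cotangent line along $z_1'$. Let
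\[ \cC' \to \fB_Q \times \bA^1 \]
be the $r$-th root stack of the blow-up along $z_1'$, and $P'$ the Hecke modification of the pull-back of $P$. The fiber for $t \neq 0$ is $C_r$. The fiber for $t = 0$ is $C \cup \P_r$, with $z_1$ glued to $\infty$. There $P'$ restricts to $P$ on $C$, and to the twist of $P_\lambda$ by the $Q$-reduction on $\P_r$.

\begin{definition} {\rm (Stacks of sections)}
\begin{itemize}
\item {\rm (Domains)} $\fD_n \to \fB_Q \times \bA^1$ is the stack of modifications of the fibers of $\cC'$ with $n$ free markings and a marking $\hat z_1$ that maps isomorphically to the gerbe $z_1'$. No bubble or free marking may lie over $\delta^{-1}(\infty)$.
\item {\rm (Cobordism)} $\cW_n \to \fD_n$ is the stack of stable sections of $P'(X)$ that are admissible in the sense of Definition \ref{admissible}.
\item {\rm (Seidel sections)} $\cN_n$ is the stack of stable sections of $P_\lambda(X)$ with $n$ free markings, a marking $\hat z_1$ mapping isomorphically to the gerbe at $0$, and a marking $z_\infty$ over $\infty$. The stack $\cN_n^{(k)}$ parametrizes in addition a choice of $k$ of the nodes that separate $z_\infty$ from the principal component.
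\end{itemize}
\end{definition}

Each section defines a map to $X/G$, and so has a class and an energy. Evaluation at $\hat z_1$ in a frame of the $Q'$-reduction gives maps from $\cW_n$ and $\cN_n^{(k)}/Q$ to $X^g/Q'$. We write $\ev_1$ for their compositions with $X^g/Q' \to X^g/Z_{\ti g}$.

In the convex case we assume from now on that $\lambda$ has positive weights on $W$. This can be arranged by adding a large integer multiple of $\xi$ to $\lambda$, which changes none of $g$, $Z_{\ti g}$, $Q$, $Q'$.

\begin{proposition} \label{proper} {\rm (Properness)}
There is a constant $c_\lambda \ge 0$ such that all energies on $\cN_n$ and $\cW_n$ are at least $-c_\lambda$. The loci of bounded energy in $\Mb_n$, $\cN_n$ and $\cW_n$ are Deligne-Mumford stacks. The first two are proper, and the third is proper over $\bA^1$.
\end{proposition}

\begin{proof}
Suppose first that $X$ is projective. The case of $\Mb_n$ was recalled above, and $\cN_n$ is a closed substack of a stack of twisted stable maps.

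{\em Boundedness.} Embed $X$ in $\P(V)$ equivariantly by a power of $\LL$, and let $c_\lambda$ be an integer bounding the absolute values of the weights of $\lambda$ on $V$. For any Hecke modification,
\[ P(V)(-c_\lambda z_1) \subset P'(V) \subset P(V)(c_\lambda z_1) . \]
A section over the generic point of an irreducible curve extends both to $P(X)$ and to $P'(X)$. The energies of the two extensions differ by at most $c_\lambda$, as one sees by comparing the corresponding line subbundles. Bubbles and sections of the trivial bundle have non-negative energy. So energies on $\cN_n$ are at least $-c_\lambda$.

Let $w$ be a geometric point of $\cW_n$ over $b \in \fB$. Define an affine gauged map $\rho(w)$ over the same $b$ as follows. Keep the part of $w$ over $C - \{z_1\}$, where $P' = P$, and extend the section of $P(X)$ across $z_1$ without bubbles. The result is admissible, so it is a point of $\Mb_{1+n'}$ for some $n' \le n$. By the previous paragraph, its energy exceeds that of $w$ by at most $c_\lambda$. This gives the lower bound on $\cW_n$. It also shows that a locus of bounded energy in $\cW_n$ lies over a quasi-compact open substack of $\fB$. There it is locally closed in a stack of twisted stable maps of bounded degree, hence of finite type. The kernel of $\Aut(w) \to \Aut(\rho(w))$ acts trivially on $b$, so it consists of automorphisms of a twisted stable map. Thus $\Aut(w)$ is finite.

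{\em Valuative criterion.} Let $R$ be a complete discrete valuation ring, and $w$ a point of $\cW_n$ over its fraction field with $t \in R$. We allow finite extensions of $R$. Put $m = \rho(w)$, and consider any extension $b_R \in \fB(R)$ of the underlying point $b$. The $Q$-reduction extends uniquely. Both $w$ and $m$ extend uniquely to twisted stable maps $w_R$ and $m_R$ over $b_R$. We claim that their special fibers agree away from $z_1$.

Choose a closed subset $\Delta \subset C_R$, finite over $R$ and containing $z_1$, such that over its complement both families are ordinary unmarked sections. They agree there, since they agree generically. Let $\Delta_1$ be the connected component of $\Delta$ containing $z_1$. Since $R$ is complete, $\Delta_1$ meets the special fiber only at $z_1$. Glue the part of $w_R$ over $C_R - (\Delta - \Delta_1)$ to the part of $m_R$ over $C_R - \Delta_1$. The result is a twisted stable map extending $w$, so it equals $w_R$. This proves the claim.

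It follows that $w_R$ is an admissible stable section if and only if $m_R$ is. By properness of $\Mb_{1+n'}$, there is an extension $b_R$ with this property, and it is unique up to unique isomorphism. Hence $w$ has a unique extension in $\cW_n$.

{\em The convex case.} Embed $X$ as a closed subvariety of some $\P(V) \times W$. Take its closure in $\P(V) \times \P(W \oplus \C)$ and resolve the singularities equivariantly. We obtain a smooth projective $G$-variety $\bar X$ with a map $f$ to $\P(W \oplus \C)$. The complement of $X$ is the support of the pull-back $D$ of the hyperplane at infinity. There is an ample $G$-line bundle $\bar\LL$ extending a power of $\LL$, and we polarize $\bar X$ by $\bar \LL(kD)$ for large $k$.

At the $\xi$-fixed points of $D$, the weights of this bundle are non-zero and all have the same sign. So $D$ is unstable. Finitely many invariant sections suffice to define $X^{\sst}$, and they extend to $\bar X$ for large $k$. Thus $\bar X^{\sst} = X^{\sst}$.

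We claim that each of the three stacks for $X$ is the locus in the corresponding stack for $\bar X$ where $\cO(D)$ has degree zero. This locus is open and closed, so the claim finishes the proof. A principal component not contained in $D$ has non-negative $D$-degree, with equality only if it avoids $D$. Every principal component other than $\P_r$ meets the semistable locus, so is of this kind. If the component $\P_r$ maps into $D$, then $f$ gives a line subbundle of $P_\lambda(W)$. The latter is a sum of line bundles of negative degree, so the $D$-degree is positive. A bubble has non-negative $D$-degree, with equality only if $f$ contracts it. So if the total degree is zero, the principal components avoid $D$, and by connectedness so do the bubbles. The converse is clear.
\end{proof}

\subsection{The Seidel map and its leading term}

Let $\alpha \in QK_G(X)_\Q$ have positive valuation. If $\alpha = 0$, everything in this subsection holds with integer coefficients. On loci of bounded energy the map $\ev_\infty: \cN_n^{(k)}/Q \to X/G$ is proper, by Proposition \ref{proper} and the projectivity of $G/Q$.

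\begin{definition} {\rm (Fractional Seidel map)}
For $a \in K_{Z_{\ti g}}(X^g)$ define
\[ \bS_\lambda^\alpha(a) = \sum_{n,k,d} (-1)^k \frac{q^d}{n!} \ev^d_{\infty,*} \Big( \cO^{\vir}_{\cN_n^{(k)}/Q} \otimes \ev_1^* a \otimes \alpha^{\otimes n} \Big) . \]
The sum over $k$ is finite for fixed $n$ and $d$. We extend $\bS_\lambda^\alpha$ linearly to Novikov series $a$.
\end{definition}

By Proposition \ref{proper},
\begin{equation} \label{loss}
 \val \bS_\lambda^\alpha(a) \ge \val(a) - c_\lambda .
\end{equation}

\begin{theorem} \label{leading}
There is $\epsilon > 0$ such that, for all $a$,
\[ D_\alpha \phi_X^G \big( \bS_\lambda^\alpha(a) \big) = \Ind_{Z_{\ti g}}^{Z_g} \big( a|_{X^{g,\sst}} \big) + \big(\text{terms of valuation at least } \val(a) + \epsilon\big). \]
\end{theorem}

The proof compares two fibers of $\cW_n$. We first describe the zero fiber of the stack of domains. In a modification of $C \cup \P_r$, call a node {\em separating} if it lies on the chain that joins $C$ to $\P_r$. Let $\nu_k: \fD_n^{(k)} \to \fD_n|_{t=0}$ be the finite morphism that parametrizes a choice of $k+1$ separating nodes.

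\begin{lemma} \label{nc}
The functions $t$ and $t-1$ are not zero divisors on $\fD_n$. On every quasi-compact open substack,
\[ [\cO_{\fD_n|_{t=0}}] = \sum_{k \ge 0} (-1)^k \nu_{k,*} [\cO_{\fD_n^{(k)}}] . \]
Cutting at the chosen node nearest to $C$ identifies $\fD_n^{(k)}$ with a disjoint union of products, indexed by the distributions of the free markings. One factor is the stack of marked modifications of $C$ over $\fB_Q$, with a marking over $z_1$. The other is the stack of domains for $\cN^{(k)}$.
\end{lemma}

\begin{proof}
A deformation of a modification consists of independent deformations near the finitely many points that carry bubbles or markings. Near each such point the family $\cC'$ is formally constant, except at the node joining $C$ to $\P_r$, where it is $x_1x_2 = t$. So a versal deformation is a product in which only one factor involves $t$. For $t \ne 0$ that factor is the $t$-line.

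For $t = 0$ it is the local deformation problem that occurs for the stabilization map from prestable curves to $\Mb_{0,4}$ at a boundary point. This factor is smooth, the smoothing parameters $t_1,\ldots,t_l$ of the separating nodes are part of a coordinate system, and $t = t_1 \cdots t_l$; see \cite{givental} and \cite[Section 3.7]{lee}. The separating nodes are linearly ordered. Hence the resolution of the structure sheaf of a normal crossing divisor by the intersections of its branches is globally defined, and it gives the formula. The last assertion is the compatibility of stabilization with gluing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{leading}]
By linearity we may take $a \in K_{Z_{\ti g}}(X^g)$, provided that $\epsilon$ does not depend on $a$. For $j = 0,1$ put
\[ \Psi_j = \sum_{n,d} \frac{q^d}{n!} \ev^d_{0,*} \Big( \cO^{\vir}_{\cW_n|_{t=j}} \otimes \ev_1^* a \otimes \alpha^{\otimes n} \Big). \]
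By Proposition \ref{proper}, the same expression on $\cW_n$ defines a series with coefficients in $K(I \times \bA^1)$. Virtual pull-back and proper push-forward commute with Gysin maps, so by the first statement of Lemma \ref{nc} its restriction to $t = j$ is $\Psi_j$. Homotopy invariance gives $\Psi_0 = \Psi_1$.

{\em The fiber over $0$.} Apply virtual pull-back to the formula of Lemma \ref{nc}. A section over a cut curve is a pair of sections that agree at the cut. It is stable and admissible exactly when both halves are stable and the half over $C$ is admissible. Hence
\[ \cW_n \times_{\fD_n} \fD_n^{(k)} = \bigsqcup \ \Mb_{1+n'} \times_{X/G} \big( \cN_{n''}^{(k)}/Q \big), \]
where the union is over the distributions of the $n = n' + n''$ free markings. The classes of the two halves add.

The normalization sequence at the cut shows that the obstruction theories are compatible over the diagonal of $X$. So the virtual structure sheaf is the Gysin pull-back, along that diagonal, of the product over $BG$ of the two virtual structure sheaves. This is the cutting edges argument of \cite{behrend,lee}. Since $X$ is smooth and Gysin maps commute with proper push-forward, for any class $F$ of vector bundles on $\cN_{n''}^{(k)}/Q$ the push-forward of $\cO^{\vir} \otimes F$ to $\Mb_{1+n'}$ is
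\[ \cO^{\vir}_{\Mb_{1+n'}} \otimes \ev_1^* \ev_{\infty,*} \big( \cO^{\vir}_{\cN_{n''}^{(k)}/Q} \otimes F \big). \]
Summing over $k$, the classes and the distributions gives $\Psi_0 = D_\alpha \phi_X^G(\bS_\lambda^\alpha(a))$.

{\em The fiber over $1$.} Here every principal component meets $X \qu G$. So all components have non-negative energy, by Lemma \ref{energy}. Choose $\epsilon > 0$ smaller than $\val(\alpha)$ and than every positive energy on $\cW_0$. Below valuation $\epsilon$, only the locus $\cW^\circ \subset \cW_0|_{t=1}$ of energy zero contributes.

Consider a point of $\cW^\circ$. All of its components have energy zero. A bubble tree would carry at most one marking and so contain an unstable component. Hence there are no bubbles. By admissibility, the only leaf of $C$, rooted at $z_0$, is the component containing $z_1$. Any other component would then have infinite scaling and two special points, which is also excluded. So $C$ is irreducible.

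By Lemma \ref{energy} the map $C_r \to X/G$ factors through some $BG_x$. The local groups at $z_0$ and $z_1$ both surject onto the fundamental group of $C_r$. Both inject into $G_x$, the first by representability and the second because $g$ has order $r$. So $z_0$ also has order $r$.

The triple $(z_0,z_1,\delta)$ determines a coordinate $z$ on $C$. In families over $\cW^\circ$, the curve $C_r$ is therefore the constant curve $\P^1/\mu_r$, with coordinate $y = z^{1/r}$ on the cover. A family of degree zero maps from $\P^1$ to $X \qu G$ is pulled back from the base. So our maps are the maps $B\mu_r \to X \qu G$ with monodromy conjugate to $g^{-1}$ at $z_1$, and hence to $g$ at $z_0$. These form the stack $X^{g,\sst}/Z_g$. By Lemma \ref{hecke}, the only further datum in a point of $\cW^\circ$ is an arbitrary reduction to $Q'$. Thus
\[ \cW^\circ = X^{g,\sst}/Q' . \]
The obstruction spaces $H^1(\P^1, \cO \otimes T_xX)^{\mu_r}$ vanish, so $\cO^{\vir} = \cO$.

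The point $y = \infty$ gives a section $s$ of the gerbe $\Sigma_0 = \cW^\circ \times B\mu_r$. The sheaf $s_* \cO$ is the regular representation, with class $\Theta_0$. Hence $\ev_{0,*} = (e_0 \circ s)_*$, and $e_0 \circ s$ is the composition
\[ X^{g,\sst}/Q' \to X^{g,\sst}/Z_{\ti g} \to X^{g,\sst}/Z_g . \]
By Lemma \ref{small} the first arrow is a bundle of connected flag varieties. It therefore pushes $\ev_1^* a$ forward to $a|_{X^{g,\sst}}$. Push-forward along the second arrow is induction.
\end{proof}

\begin{example} {\rm (The stacky half-point)}
Let $G = \C^\times$ act on $X = \C$ with weight two, and take $\lambda = 1/2$, so that $g = -1$. The Seidel space is a line bundle of degree $-1$ without cohomology. Its only stable section is the zero section, and
\[ \bS_\lambda^0(1) = q^{-1/2}(1 - X^{-1}). \]
By Theorem \ref{leading}, the image of $1 - X^{-1}$ begins with $q^{1/2}$ times the unit of the twisted sector. This agrees with the computation in \cite[Example 1.4]{gw}.
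\end{example}

\section{Quantum Kirwan surjectivity} \label{surj}

In this section we prove the two theorems of the introduction.

\subsection{The image}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{upper} all the values in question are toral, so it remains to find preimages.

The stack $I$ has finitely many sectors, and there are finitely many groups between $Z_g^\circ$ and $Z_g$. So finitely many lifts $\ti g_j$ suffice in the sum \eqref{toral}. By Lemma \ref{small} they come from small coweights $\lambda_j$, which in the convex case we translate by multiples of $\xi$. Let $c = \max_j c_{\lambda_j}$. This constant does not depend on $\alpha$. The restriction maps $K_{Z_{\ti g_j}}(X^{g_j}) \to K_{Z_{\ti g_j}}(X^{g_j,\sst})$ are surjective. Lifting one coefficient at a time, we can write any toral series as
\[ \gamma = \sum_j \Ind_{Z_{\ti g_j}}^{Z_{g_j}} \big( a_j|_{X^{g_j,\sst}} \big), \qquad \val(a_j) \ge \val(\gamma) . \]

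Put $\sigma = \sum_j \bS_{\lambda_j}^\alpha(a_j)$. Then $\val(\sigma) \ge \val(\gamma) - c$ by \eqref{loss}. The error $\gamma - D_\alpha\phi_X^G(\sigma)$ is toral by Proposition \ref{upper}. By Theorem \ref{leading} it has valuation at least $\val(\gamma) + \epsilon$, where $\epsilon > 0$ does not depend on $\gamma$. Iterating and summing gives a solution of
\begin{equation} \label{solve}
 D_\alpha \phi_X^G(\sigma) = \gamma, \qquad \val(\sigma) \ge \val(\gamma) - c .
\end{equation}
For $\alpha = 0$ no denominators occur, which proves (a). Part (b) follows from \eqref{kappa} and Proposition \ref{upper}.

For (c), recall that $\MC$ preserves toral classes and the valuation of differences. So it suffices to solve $\phi_X^G(\alpha') = \phi_X^G(\alpha) + \gamma$ for toral $\gamma$ with $v = \val(\gamma) > 2c$. Choose $\sigma$ as in \eqref{solve}. Then $\alpha + \sigma$ has positive valuation. The new error $\phi_X^G(\alpha) + \gamma - \phi_X^G(\alpha + \sigma)$ is toral, and it has valuation at least $2(v - c)$ because energies on $\Mb_n$ are non-negative. Thus $v - 2c$ at least doubles at each step, and Newton's iteration converges.
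\end{proof}

\subsection{Criteria for surjectivity}

We need a supply of git presentations.

\begin{lemma} \label{compact}
Let $G$ act on a smooth connected algebraic space $U$ so that $U/G$ is a proper Deligne-Mumford stack with projective coarse moduli space $Y$. Then $U$ is the semistable locus of a smooth polarized projective $G$-variety.
\end{lemma}

\begin{proof}
The map $f: U \to Y$ is affine, since $U \to U/G$ is affine and push-forward to the coarse moduli space is exact. Choose an invariant coherent subsheaf $\mathcal{E}$ that generates the algebra $f_* \cO_U$. Take the closure of $U$ in $\operatorname{Proj} \Sym(\mathcal{E} \oplus \cO_Y)$, and resolve it by equivariant blow-ups in the boundary to obtain $f: X \to Y$. Subtracting a suitable exceptional divisor from a large multiple of the divisor at infinity gives an invariant effective $f$-ample divisor $D$ with support $X - U$.

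For large $k$ the bundle $\LL = \cO(D) \otimes f^* \cO_Y(k)$ is ample. An invariant section of $\LL^j$ restricts on $U$ to the pull-back of a section of $\cO_Y(jk)$. It is therefore the product of that pull-back and the canonical section of $\cO(jD)$. Hence $X^{\sst} = U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criteria}]
By Theorem \ref{main}, surjectivity means that the ideal $K_{\tor}$ contains $1$, with rational or integer coefficients as the case may be.

(a) Suppose that $1$ is rationally toral, and let $g,h \in G_x$ commute. The trace of $h$ on the fiber of a class $\pi_* \ti\tau$ at $(x,g)$ is a sum over the lifts of $g$ fixed by $h$. The trace on $1$ is non-zero, so $h$ fixes some lift $\ti g$. Taking $h = 1$ shows that $G_x \subset G^\circ$. For general $h$, \eqref{st} then gives $h \in Z_g^\circ$. So $h$ lies in a maximal torus of $Z_g^\circ$, and this torus contains the central element $g$.

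Conversely, suppose that every such pair lies in a torus. Then each $g$ that occurs has a lift $\ti g$, and all stabilizers of $X^{g,\sst}/Z_g$ lie in $Z_g^\circ$. They act trivially on the vector bundle $\Ind_{Z_{\ti g}}^{Z_g}(\cO)$, which therefore descends to the projective coarse moduli space. There it differs from its rank by a nilpotent class. So it is rationally invertible.

(b) A component of $I$ has the form $F/Z_F$, where $F$ is a component of $X^{g,\sst}$ and $Z_F \subset Z_g$ is its stabilizer. By \eqref{st}, every component of $\ti I$ above it is isomorphic to $F/Z_g^\circ$, a cover of degree $|\pi_0(Z_F)|$. If this degree is one, every class on $F/Z_F$ is toral. Otherwise the ranks of all toral classes are divisible by it, and $1$ is not toral.

(c) If $G$ is connected and $[G,G]$ is simply connected, every $Z_g$ is connected by Steinberg's theorem, and (b) applies. For the converse, apply Lemma \ref{compact} to $U = G/\Gamma$. By (a), it suffices to find a finite subgroup $\Gamma$ that meets every component of $G$ and contains a commuting pair lying in no torus.

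Finite subgroups meeting every component exist by \cite[Lemme 5.11]{borelserre}. If $G$ is disconnected, any of them will do. Suppose that $G$ is connected, and let $\zeta \neq 1$ lie in the kernel of the universal cover $G_{\mathrm{sc}} \to [G,G]$. Let $T \subset G_{\mathrm{sc}}$ be a maximal torus and let $\ti h$ represent a Coxeter element $w$. Since $w$ fixes no non-zero vector in $\operatorname{Lie}(T)$, the map $s \mapsto w(s)s^{-1}$ is an isogeny of $T$. So there is $\ti g \in T$ of finite order with $\ti h \ti g \ti h^{-1} = \zeta \ti g$. The element $\ti h$ has finite order too, since a power of it lies in the kernel of the isogeny. The images $g,h \in G$ commute and generate a finite group $\Gamma$. They lie in no common torus, because $h$ does not fix $\ti g$ and so $h \notin Z_g^\circ$.

(d) A smooth separated complex Deligne-Mumford stack with quasiprojective coarse moduli space has the form $U/GL_N$ for an algebraic space $U$ \cite[Theorem 4.4]{kresch}. Apply Lemma \ref{compact} and part (c).
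\end{proof}

\end{document}
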